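\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Heavy}{\operatorname{Heavy}}
\newcommand{\Drift}{\operatorname{Drift}}
\newcommand{\cir}{$^{\circ}$}

\title{Edges and Cliques in Minimum Vertex Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge of a non-complete $\kappa$-connected graph can be contracted without destroying $\kappa$-connectivity unless some $\kappa$-cut contains both its endpoints. We show that $O(n)$ minimum cuts, arranged in two laminar families, account for all such edges, and for all cliques that lie in minimum cuts.

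We settle two conjectures on these objects. First, the average degree needed to force a contractible edge is $\kappa^2-\Theta(\kappa^{3/2})$. Kriesell (2006) conjectured that it is $O(\kappa^2)$; the previous bounds were $\kappa^2/6$ and $O(\kappa^2\log\kappa)$. Second, for each $\kappa\ge 60$ there are infinitely many graphs of connectivity $\kappa$ in which \emph{every} clique lies in a minimum cut. Mader (1988) conjectured that no such graph exists.
\end{abstract}

\section{Introduction}

Inductive proofs about $\kappa$-connected graphs need a way to make a graph smaller while keeping it $\kappa$-connected. When a reduction fails, the obstruction is a minimum cut, so a graph that resists a reduction \emph{everywhere} must be saturated with minimum cuts. A large part of connectivity theory asks what such graphs look like. Here are four versions of the question.

\begin{description}
\item[Deleting an Edge.] Mader (1972)~\cite{Mader72} showed that if no edge can be deleted, then the vertices of degree greater than $\kappa$ induce a forest. These graphs are sparse, with average degree below $2\kappa$.

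\item[Deleting a Vertex.] Chartrand, Kaugars, and Lick (1972)~\cite{CKL72} showed that if every vertex lies in a $\kappa$-cut, $\kappa\ge2$, then the minimum degree is at most $3\kappa/2-1$. The \emph{average} degree of these graphs is not bounded by any function of $\kappa$~\cite{Kriesell06}.

\item[Contracting an Edge.] A $\kappa$-connected graph is \emph{contraction-critical} if contracting any edge destroys $\kappa$-connectivity. By a theorem of Tutte (1961)~\cite{Tutte61}, the only example with $\kappa=3$ is $K_4$. Fontet~\cite{Fontet78} and Martinov~\cite{Martinov82} classified the infinitely many examples with $\kappa=4$. For general $\kappa$, Kriesell (2006)~\cite{Kriesell06} proved that the average degree is $O(\kappa^2\log\kappa)$, and he had earlier given examples with average degree $\kappa^2/6$~\cite{Kriesell01}.

\item[Deleting a Clique.] Mader (1988)~\cite{Mader88} considered the extreme case of a non-complete graph in which every clique, of any size, lies in a minimum cut. Such a graph is \emph{clique-critical}. No example was known.
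\end{description}

Each of the last two items comes with a conjecture. Kriesell~\cite[Conjecture 2]{Kriesell06} conjectured that contraction-critical graphs have average degree $O(\kappa^2)$. Mader~\cite{Mader88} conjectured that clique-critical graphs do not exist. Both are listed as open in Kriesell's survey~\cite[Sections 4 and 5]{KriesellSurvey}, and we know of no later solution to either.

\medskip

Our starting point is the work of Pettie and Yin~\cite{PettieY21} on a different question, namely which pairs of vertices are \emph{separated} by minimum cuts. The number of minimum cuts can be exponential in $\kappa$ and quadratic in $n$, and two of them cannot always be uncrossed. Pettie and Yin avoid this difficulty by looking at each cut from its \emph{small} side. Small sides that intersect can always be uncrossed, so one small side per vertex is enough to account for every separated pair.

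In this paper we apply the same idea to the pairs and cliques that lie \emph{inside} minimum cuts. We find that fewer than $4n$ small sides account for all of them, which proves Kriesell's conjecture. By tracking how the cut changes along a nested sequence of sides, we determine the leading constant and the order of the second term: the supremum of the average degree of contraction-critical graphs is
\[
\kappa^2-\Theta(\kappa^{3/2}).
\]
We also refute Mader's conjecture. The minimal small sides are disjoint, so asking for a clique that meets all of them is an independent transversal problem in the complement graph. We embed an unsolvable instance on 15 vertices. The result is a 60-connected clique-critical graph on 90 vertices, and an infinite family for every $\kappa\ge60$.

\subsection{Related Work}

The uncrossing of small sides goes back to Mader's work on atoms~\cite{Mader71}, and is a standard tool in connectivity augmentation~\cite{Jordan95}. Nutov~\cite{Nutov22} used it to simplify the data structure of~\cite{PettieY21}. Splitting a cross-free family into two laminar families, according to which side is smaller, is familiar from the analysis of setpair relaxations; see Cheriyan and Vempala~\cite{CheriyanV01}. The earlier result closest to ours is Kriesell's $O(\kappa^2\log\kappa)$ bound~\cite{Kriesell06}, which he proved by constructing tree orders on sets of minimum cuts.

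\paragraph{Contractible Edges.}
Thomassen~\cite{Thomassen81} proved that a non-complete contraction-critical graph contains a triangle. Egawa~\cite{Egawa91} proved that it has a minimum cut with a side of at most $\kappa/4$ vertices. Its minimum degree is therefore below $5\kappa/4$, far less than its average degree can be.

\paragraph{Arbitrary Sets in Cuts.}
Maurer and Slater~\cite{MaurerS77} studied non-complete graphs in which every set of $\ell$ vertices, clique or not, lies in a minimum cut. They conjectured that $\ell\le\kappa/2$, which was proved by Su; see~\cite{KriesellSurvey}. Mader~\cite{Mader88} placed this notion and the last three items above in a common framework.

\paragraph{Independent Transversals.}
Haxell~\cite{Haxell01} proved that if a graph of maximum degree $\Delta\ge1$ is partitioned into parts of size at least $2\Delta$, then some independent set meets every part. Szab\'o and Tardos~\cite{SzaboT06} showed that this is tight. Our gadget is an elementary obstruction of this kind, with parts of unequal sizes.

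\subsection{Organization}
Section~\ref{sect:prelim} fixes notation and proves the two known uncrossing lemmas that we need. Section~\ref{sect:structure} contains the structure theorem for cliques in minimum cuts. Section~\ref{sect:density} proves matching upper and lower bounds on the density of contraction-critical graphs, and Section~\ref{sect:clique} constructs clique-critical graphs. Section~\ref{sect:conclusion} lists some questions that remain.

\section{Preliminaries}\label{sect:prelim}

Graphs are finite, simple, and undirected. Unless stated otherwise, $G=(V,E)$ is a non-complete graph with $n$ vertices and connectivity $\kappa\ge2$, so $n\ge\kappa+2$. A \emph{cut} is a vertex set whose removal disconnects $G$, and a \emph{$\kappa$-cut} is one of size $\kappa$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $\ov X=V\setminus(X\cup N(X))$. A family of sets is \emph{laminar} if any two members are disjoint or nested. Logarithms are to base 2.

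\begin{theorem}[Menger~\cite{Menger27}]\label{thm:Menger}
In a $k$-connected graph, any two distinct vertices are joined by $k$ internally vertex disjoint paths. (If the vertices are adjacent, the edge between them may serve as one path.)
\end{theorem}

\paragraph{Fragments.}
A nonempty set $X$ is a \emph{fragment} if $\abs{N(X)}=\kappa$ and $\ov X\ne\emptyset$. In this case $\ov X$ is also a fragment, and $N(\ov X)=N(X)$. Every $\kappa$-cut is the neighborhood of a fragment.

\paragraph{Small Fragments and Ends.}
A fragment $X$ is \emph{small} if $\abs X\le(n-\kappa)/2$. At least one of $X,\ov X$ is small. An \emph{end} is an inclusion-minimal small fragment. Let $\Lambda$ be the set of vertices of degree $\kappa$. The one-vertex fragments are exactly the sets $\{x\}$ with $x\in\Lambda$, and all of them are ends.

\paragraph{Critical Cliques.}
A clique is \emph{critical} if it is a subset of some $\kappa$-cut. We regard an edge as a clique on two vertices. Thus $G$ is contraction-critical if and only if all its edges are critical, and clique-critical if and only if all its cliques are.

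\begin{remark}\label{rem:complete}
The only complete graph that is $\kappa$-connected and contraction-critical is $K_{\kappa+1}$. Its average degree is $\kappa$, so excluding it has no effect on our bounds.
\end{remark}

Given fragments $X,Y$ with $U=N(X)$ and $W=N(Y)$, define their \emph{inner} and \emph{outer corners} to be
\begin{align*}
I&=(U\cap Y)\cup(U\cap W)\cup(W\cap X),\\
O&=(U\cap\ov Y)\cup(U\cap W)\cup(W\cap\ov X).
\end{align*}
Directly from the definitions,
\begin{equation}\label{eq:corners}
N(X\cap Y)\subseteq I,\qquad N(X\cup Y)\subseteq O,\qquad \abs I+\abs O=2\kappa,
\end{equation}
and $V$ is the disjoint union of $X\cup Y$, $O$, and $\ov X\cap\ov Y$.

\begin{lemma}\label{lem:uncross}
If $X\cap Y\ne\emptyset$ and $\ov X\cap\ov Y\ne\emptyset$, then $X\cap Y$ and $X\cup Y$ are fragments, with neighborhoods $I$ and $O$, respectively.
\end{lemma}
\begin{proof}
Neither $X\cap Y$ nor $X\cup Y$ meets, or has a neighbor in, $\ov X\cap\ov Y$. Both neighborhoods are therefore cuts and have size at least $\kappa$. By~\eqref{eq:corners} they have size exactly $\kappa$ and equal $I$ and $O$.
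\end{proof}

The next lemma is the fact behind the uniqueness of closest cuts in~\cite[Section 3.4]{PettieY21}.

\begin{lemma}\label{lem:small}
If $X,Y$ are small fragments and $X\cap Y\ne\emptyset$, then $\ov X\cap\ov Y\ne\emptyset$. Consequently, an end is contained in every small fragment that it meets, and distinct ends are disjoint.
\end{lemma}
\begin{proof}
The set $I$ separates $X\cap Y$ from $\ov X$, so $\abs I\ge\kappa$ and $\abs O\le\kappa$. Since $\abs{X\cup Y}\le n-\kappa-1$, some vertex lies outside $X\cup Y\cup O$, that is, in $\ov X\cap\ov Y$. By Lemma~\ref{lem:uncross}, $X\cap Y$ is a small fragment. If $X$ is an end, this forces $X\cap Y=X$.
\end{proof}

\section{The Structure of Critical Cliques}\label{sect:structure}

Say that a fragment $X$ \emph{covers} a clique $Q$ if $Q\subseteq N(X)$. When two cuts are uncrossed, an arbitrary subset of one of them may be split between the two corners. A clique cannot be split in this way, which leads to the following theorem.

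\begin{theorem}\label{thm:cover}
There are two laminar families $\mathcal L_1,\mathcal L_2$ of small fragments, each containing all the ends, such that every critical clique is covered by a member of $\mathcal L_1\cup\mathcal L_2$.
\end{theorem}

\begin{proof}
Among the families of fragments that cover all critical cliques, choose $\mathcal F$ to have the fewest members, and subject to this, to maximize $\sum_{X\in\mathcal F}\abs X^2$.

\begin{description}
\item[Claim.] If $X,Y\in\mathcal F$ satisfy $X\cap Y\ne\emptyset$ and $\ov X\cap\ov Y\ne\emptyset$, then $X$ and $Y$ are nested.

Suppose not, and replace $X,Y$ with the fragments $X\cap Y$ and $X\cup Y$ given by Lemma~\ref{lem:uncross}. Let $Q\subseteq N(X)$ be a clique. No edge joins $Y$ to $\ov Y$, so $Q$ misses one of these two sets. If $Q$ misses $\ov Y$ then $Q\subseteq I=N(X\cap Y)$, and if it misses $Y$ then $Q\subseteq O=N(X\cup Y)$. The same argument applies to cliques in $N(Y)$. Hence the new family covers all critical cliques. It cannot have fewer members than $\mathcal F$, so its sum of squares exceeds that of $\mathcal F$ by $2\abs{X\setminus Y}\abs{Y\setminus X}>0$, a contradiction.
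\end{description}

Let $\mathcal L_1$ consist of the small members of $\mathcal F$, and let $\mathcal L_2$ consist of the sets $\ov X$ for the remaining $X\in\mathcal F$. If two members of $\mathcal L_1$ intersect, they are nested by Lemma~\ref{lem:small} and the Claim. If $\ov X,\ov Y\in\mathcal L_2$ intersect, then Lemma~\ref{lem:small} gives $X\cap Y\ne\emptyset$. By the Claim we may assume $X\subseteq Y$, and then $\ov Y\subseteq\ov X$. Thus both families are laminar. By Lemma~\ref{lem:small} they remain so when all ends are added to each.
\end{proof}

A laminar family of nonempty subsets of $V$ has fewer than $2n$ members, and a fragment covers at most $\binom\kappa2$ edges. This already proves Kriesell's conjecture.

\begin{corollary}\label{cor:Kriesell}
There is a list of fewer than $4n$ $\kappa$-cuts such that every critical clique lies in one of them. In particular, a contraction-critical graph has average degree less than $4\kappa(\kappa-1)$.
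\end{corollary}

Corollary~\ref{cor:Kriesell} counts the same edge many times, because nested fragments of similar size have similar neighborhoods. Sections~\ref{subsect:drift} and~\ref{subsect:bags} make this precise.

\subsection{Drift}\label{subsect:drift}

Fix $\mathcal L\in\{\mathcal L_1,\mathcal L_2\}$. A member $X\in\mathcal L$ that is not an end strictly contains an end, which is also in $\mathcal L$. For such an $X$, let $\Heavy(X)$ be a largest member of $\mathcal L$ strictly contained in $X$, and define
\[
\Drift(X)=\abs{N(X)\setminus N(\Heavy(X))}.
\]
We bound the total drift by the usual doubling argument for heavy paths~\cite{SleatorT83}.

\begin{lemma}\label{lem:drift}
The sum of $\Drift(X)$, over all $X\in\mathcal L$ that are not ends, is at most $(\log\kappa+2)n$.
\end{lemma}

\begin{proof}
Let $H=\Heavy(X)$. Since $\abs{N(X)}=\abs{N(H)}=\kappa$ and $N(H)\subseteq X\cup N(X)$,
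\[
\Drift(X)=\abs{N(H)\setminus N(X)}\le\min\{\kappa,\abs{X\setminus H}\}.
\]
We pay for this by charging $\min\{1,\kappa/\abs{X\setminus H}\}$ to each vertex of $X\setminus H$.

Fix a vertex $v$ and let $X_1\subsetneq X_2\subsetneq\cdots$ be the members that charge it. Let $i\ge2$. The set $X_{i-1}$ is no larger than $\Heavy(X_i)$, and contains the vertex $v\notin\Heavy(X_i)$. By laminarity the two sets are disjoint. Hence
\[
\abs{X_i}\ge2\abs{X_{i-1}}\qquad\text{and}\qquad\abs{X_i\setminus\Heavy(X_i)}\ge\abs{X_{i-1}}.
\]
As $\abs{X_1}\ge2$, we have $\abs{X_i\setminus\Heavy(X_i)}\ge2^{i-1}$ for every $i\ge1$. Write $\log\kappa=j+\theta$ with $j$ an integer and $0\le\theta<1$. The total charge to $v$ is at most
\[
\sum_{i\ge1}\min\{1,\kappa/2^{i-1}\}=j+1+2^{\theta}\le j+2+\theta=\log\kappa+2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:edges}
At most $2(\kappa-1)(\log\kappa+2)n$ critical edges are not covered by an end. Hence the number of critical edges is at most $\binom\kappa2n+2(\kappa-1)(\log\kappa+2)n$.
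\end{theorem}

\begin{proof}
Let $e$ be a critical edge that no end covers. Choose $\mathcal L\in\{\mathcal L_1,\mathcal L_2\}$ with a member covering $e$, and assign $e$ to a minimal such member $X$. Then $\Heavy(X)$ does not cover $e$, so $e$ has an endpoint in $N(X)\setminus N(\Heavy(X))$. At most $(\kappa-1)\Drift(X)$ edges are assigned to $X$ in this way. Applying Lemma~\ref{lem:drift} to both families gives the first statement. The second follows because there are at most $n$ ends.
\end{proof}

\subsection{Bags}\label{subsect:bags}

Let $\nu$ be the maximum number of pairwise disjoint fragments with at least two vertices each. When $\nu$ is small, the critical edges not covered by single vertices are confined to a few small sets.

\begin{lemma}\label{lem:bags}
There is a collection $\mathcal B$ of at most $2\nu+2(\log\kappa+2)n/\kappa$ vertex sets, called \emph{bags}, each of size at most $2\kappa$, such that every critical edge lies in a bag or in $N(y)$ for some $y\in\Lambda$.
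\end{lemma}

\begin{proof}
Fix $\mathcal L\in\{\mathcal L_1,\mathcal L_2\}$. A member of $\mathcal L$ is $\Heavy(X)$ for at most one $X$. The members with at least two vertices therefore split into maximal chains $X_1\subsetneq\cdots\subsetneq X_r$ with $X_{j-1}=\Heavy(X_j)$. The first set of a chain strictly contains no member with two or more vertices. By laminarity these first sets are pairwise disjoint, so there are at most $\nu$ chains.

In each chain, let $s_j=\Drift(X_2)+\cdots+\Drift(X_j)$, with $s_1=0$, and group the indices $j$ by the value of $\floor{s_j/\kappa}$. For each group, take the union of its sets $N(X_j)$ as a bag. The first index of a group contributes $\kappa$ vertices, and the others add fewer than $\kappa$ in total. The chain yields at most $1+s_r/\kappa$ bags, so Lemma~\ref{lem:drift} gives the bound on $\abs{\mathcal B}$.

Every member of $\mathcal L_1\cup\mathcal L_2$ is now a single vertex of $\Lambda$ or has its neighborhood inside a bag. The lemma follows from Theorem~\ref{thm:cover}.
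\end{proof}

\section{The Density of Contraction-Critical Graphs}\label{sect:density}

Define $f(\kappa)$ to be the supremum of the average degree over all contraction-critical $\kappa$-connected graphs. Every $\kappa$-connected graph with average degree greater than $f(\kappa)$ has a contractible edge, and no smaller threshold has this property.

\begin{theorem}\label{thm:density}
For every $\kappa\ge2$, $f(\kappa)\le(\kappa-1)(\kappa+4\log\kappa+8)$. Moreover, there are absolute constants $c_1,c_2>0$ such that for all sufficiently large $\kappa$,
\[
\kappa^2-c_1\kappa^{3/2}\;\le\; f(\kappa)\;\le\;\kappa^2-c_2\kappa^{3/2}.
\]
\end{theorem}

The first statement is immediate from Theorem~\ref{thm:edges}. The second is proved in Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

\subsection{The Upper Bound}

To approach the bound of Theorem~\ref{thm:edges}, almost every vertex must have degree $\kappa$, and the neighborhoods of these vertices must be almost edge-disjoint cliques. In a contraction-critical graph the edges \emph{incident} to these vertices must be covered too, and this forces some waste.

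For $x\in\Lambda$, call a pair of vertices in $N(x)$ \emph{private to $x$} if it is an edge, has no endpoint in $\Lambda$, and does not lie in $N(y)$ for any other $y\in\Lambda$. Let $b(x)$ be the number of pairs in $N(x)$ that are not private to $x$. For $x\notin\Lambda$ set $b(x)=\binom\kappa2$. The \emph{waste} of $G$ is $\beta=\sum_{x\in V}b(x)$.

\begin{lemma}\label{lem:waste}
If $G$ is contraction-critical, then $\abs E\le\binom\kappa2n-\beta/2+O(n\kappa\log\kappa)$.
\end{lemma}

\begin{proof}
At most $\kappa n$ edges have an endpoint in $\Lambda$, and by Theorem~\ref{thm:edges} only $O(n\kappa\log\kappa)$ edges are not covered by an end. We count the rest.

Such an edge that lies in $N(x)$ for some $x\in\Lambda$ is either private to $x$, or is counted by $b(\cdot)$ at two or more vertices of $\Lambda$. The number of these edges is at most
\[
\sum_{x\in\Lambda}\left(\binom\kappa2-b(x)+\frac{b(x)}2\right)=\sum_{x\in\Lambda}\left(\binom\kappa2-\frac{b(x)}2\right).
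\]
The ends with two or more vertices are disjoint from each other and from $\Lambda$. The number of edges they cover is therefore at most
\[
\frac{\abs{V\setminus\Lambda}}2\binom\kappa2=\sum_{x\notin\Lambda}\left(\binom\kappa2-\frac{b(x)}2\right).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
There is an absolute constant $\epsilon>0$ such that, for all sufficiently large $\kappa$, every contraction-critical $G$ has $\beta>\epsilon\kappa^{3/2}n$. Hence $f(\kappa)\le\kappa^2-\epsilon\kappa^{3/2}+O(\kappa\log\kappa)$.
\end{lemma}

\begin{proof}
Suppose $\beta\le\epsilon\kappa^{3/2}n$. All constants hidden in the $O(\cdot)$ and $\Omega(\cdot)$ notation are absolute, and we take $\kappa$ large enough that $\log\kappa\le\epsilon\sqrt\kappa$ and $\epsilon\kappa^{3/2}\le\frac12\binom\kappa2$. In particular $\abs\Lambda\ge n/2$. Let $\mathcal B$ be the collection of Lemma~\ref{lem:bags}.

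\begin{description}
\item[Claim 1.] $\abs{\mathcal B}=O(\epsilon n/\sqrt\kappa)$.

Let $X$ be a fragment with $2\le\abs X\le\kappa/4$. We show that some $x\in X$ has $b(x)=\Omega(\kappa^2)$. This is clear if $X\not\subseteq\Lambda$. Otherwise take distinct $x,y\in X$. Each has $\kappa$ neighbors in $X\cup N(X)$, a set of size at most $5\kappa/4$. They therefore have at least $3\kappa/4$ common neighbors, and no pair of these is private to $x$.

A family of disjoint fragments has at most $4n/\kappa$ members of size greater than $\kappa/4$. Thus $\nu\le4n/\kappa+O(\beta/\kappa^2)$, and the claim follows from Lemma~\ref{lem:bags}.
\end{description}

Let $x\in\Lambda$ and $w\in N(x)$. The edge $\{x,w\}$ is critical, so it lies in a bag or in $N(y)$ for some $y\in\Lambda$. Choose one such bag or vertex $y$ and call it the \emph{host} of $(x,w)$. Grouping the neighbors $w$ by host partitions $N(x)$ into nonempty \emph{classes}. Let $J_1,\ldots,J_T$ list the classes of all $x\in\Lambda$, with multiplicity. Then $\sum_i\abs{J_i}=\kappa\abs\Lambda\ge\kappa n/2$.

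\begin{description}
\item[Claim 2.] $T=O(\epsilon\sqrt\kappa\,n)$.

A bag can host a class of $x$ only if it contains $x$, so bags host at most $2\kappa\abs{\mathcal B}$ classes. A vertex can host a class of $x$ only if it is in $N(x)\cap\Lambda$. Pairs that meet $\Lambda$ are not private, so $\abs{N(x)\cap\Lambda}(\kappa-1)/2\le b(x)$. Hence $T\le2\kappa\abs{\mathcal B}+2\beta/(\kappa-1)$.

\item[Claim 3.] $\sum_i\binom{\abs{J_i}}2=O(\epsilon\kappa^{3/2}n)$.

The classes of $x$ are disjoint, so together they contain at most $b(x)$ pairs that are not private to $x$. A class of $x$ hosted by a vertex $y$ lies in $N(y)$, with $y\ne x$, and so contains no private pair. Thus every private pair in a class lies in the bag hosting that class, and it is private to only one vertex. The sum is at most $\beta+\binom{2\kappa}2\abs{\mathcal B}$.
\end{description}

By the Cauchy--Schwarz inequality and Claims 2 and 3,
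\[
\frac{\kappa^2n^2}4\le\Big(\sum_i\abs{J_i}\Big)^2\le T\sum_i\abs{J_i}^2\le T\left(\kappa n+2\sum_i\binom{\abs{J_i}}2\right)=O(\epsilon^2\kappa^2n^2).
\]
This is a contradiction when $\epsilon$ is a small enough constant. The bound on $f(\kappa)$ follows from Lemma~\ref{lem:waste}.
\end{proof}

\subsection{Construction of Dense Examples}

\begin{lemma}\label{lem:lower}
For $\kappa\ge9$, $f(\kappa)\ge\left(1-1/\floor{\sqrt\kappa}\right)(\kappa-2\sqrt\kappa)^2=\kappa^2-O(\kappa^{3/2})$.
\end{lemma}

\begin{proof}
Let $d=\floor{\sqrt\kappa}\ge3$ and write $\kappa-d=ds+r$ with $s\ge1$ and $0\le r<d$. We first define a pattern graph $P$. Its vertex set is the disjoint union of a set $R$ of size $r$ and sets $S_{ij}=S_{ji}$ of size $s$, one for each pair of distinct $i,j\in\{0,\ldots,d\}$. Let
\[
N_i=R\cup\bigcup_{j\ne i}S_{ij},\qquad\text{so that }\abs{N_i}=\kappa-d.
\]
Two vertices are adjacent in $P$ if they lie in a common $N_i$. The sets $N_i$ pairwise intersect, so $P$ is connected. Number its vertices $1,\ldots,M$ and choose a prime $p>\max\{M,\kappa\}$.

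The \emph{base} of $G$ has vertex set $V(P)\times\mathbb Z_p$, with $(v,z)$ adjacent to $(v',z')$ whenever $v,v'$ are adjacent in $P$. For each $(a,b)\in\mathbb Z_p^2$, add a clique of new vertices $x^{ab}_0,\ldots,x^{ab}_d$, and join $x^{ab}_i$ to $(v,a+bv)$ for all $v\in N_i$. Every new vertex has degree exactly $\kappa$.

\begin{description}
\item[Claim 1.] $G$ has connectivity $\kappa$.

Delete fewer than $\kappa$ vertices. Every set $\{v\}\times\mathbb Z_p$ retains a vertex, so what is left of the base is connected. It remains to find $\kappa$ paths from $x^{ab}_i$ to the base that share only their first vertex. Its edges to the base give $\kappa-d$ of them. Arrange the $d$ indices other than $i$ in a cycle, and let $j^+$ be the successor of $j$. For each $j\ne i$, take a path through $x^{ab}_j$ to a vertex $(v,a+bv)$ with $v\in S_{jj^+}$. Since $d\ge3$, the sets $S_{jj^+}$ are distinct, and they are disjoint from $N_i$.

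\item[Claim 2.] Every edge is critical.

It suffices to place each edge inside the neighborhood of a new vertex. An edge between new vertices lies in the neighborhood of a third vertex of their clique. An edge from $x^{ab}_i$ to $(v,a+bv)$ lies in $N(x^{ab}_j)$ for any $j\ne i$ with $v\in N_j$, and such a $j$ always exists. For a base edge between $(v,z)$ and $(v',z')$, choose $i$ with $v,v'\in N_i$ and solve $a+bv=z$, $a+bv'=z'$ in $\mathbb Z_p$. The edge lies in $N(x^{ab}_i)$.
\end{description}

Counting only the edges between $S_{ij}$ and $S_{il}$ for distinct $i,j,l$, we have $\abs{E(P)}\ge(d+1)\binom d2s^2$. The graph $G$ has $(d+1)p^2+Mp$ vertices and at least $\abs{E(P)}p^2$ edges. Letting $p\to\infty$,
\[
f(\kappa)\ge\frac{2\abs{E(P)}}{d+1}\ge\left(1-\frac1d\right)(ds)^2\ge\left(1-\frac1d\right)(\kappa-2\sqrt\kappa)^2.\qedhere
\]
\end{proof}

\section{Clique-Critical Graphs}\label{sect:clique}

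\begin{theorem}\label{thm:clique}
For every even $\ell\ge6$ there is a clique-critical graph $G_\ell$ with $15\ell$ vertices and connectivity $60$. For every $\kappa\ge60$ there are infinitely many clique-critical graphs with connectivity $\kappa$.
\end{theorem}

The plan is to partition the graph into blocks and each block into small fragments, so that no clique meets all the fragments of one block. A clique will then be covered by a fragment that it misses. There is little room for this, since a vertex in a fragment $A$ can be non-adjacent to at most $\abs A-1$ vertices of $N(A)$. The following gadget uses exactly that allowance.

\paragraph{The Gadget.}
Let $W=\{u_i,p_i,q_i,p'_i,q'_i\mid i=1,2,3\}$. Partition $W$ into seven \emph{parts}:
\[
\{u_1,u_2,u_3\},\qquad\{p_i,q_i\},\qquad\{p'_i,q'_i\}\qquad(i=1,2,3).
\]
The \emph{conflict graph} $F$ on $W$ has the nine edges
\[
\{u_i,p_i\},\qquad\{u_i,p'_i\},\qquad\{q_i,q'_i\}\qquad(i=1,2,3).
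\]

\paragraph{The Frame.}
Let $\Gamma$ be the square of the $\ell$-cycle. Its vertex set is $\mathbb Z_\ell$, and $x$ is adjacent to $x\pm1$ and $x\pm2$. This graph is 4-regular and 4-connected~\cite{Harary62}. The neighbors of a vertex induce a path, or a 4-cycle if $\ell=6$, so every maximal clique of $\Gamma$ is a triangle. Color the edges $\{2j,2j+1\}$ \emph{blue} and all other edges \emph{red}. Each vertex $x$ has three red neighbors and one blue neighbor, which we denote by $x'$.

\paragraph{The Graph.}
The vertex set of $G_\ell$ is $\mathbb Z_\ell\times W$, and $W_x=\{x\}\times W$ is the \emph{block} of $x$. Distinct vertices $(x,v)$ and $(y,w)$ are adjacent in exactly the following cases.
\begin{itemize}
\item[(i)] $x=y$, and $\{v,w\}$ is not an edge of $F$.
\item[(ii)] $\{x,y\}$ is red.
\item[(iii)] $\{x,y\}$ is blue, and $v,w$ lie in the same part. (This includes $v=w$.)
\end{itemize}
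For $x\in\mathbb Z_\ell$ and a part $A$, define
\[
U(x,A)=\big(\{x\}\times(W\setminus A)\big)\;\cup\;\big(\{x'\}\times A\big)\;\cup\bigcup_{y:\ \{x,y\}\text{ red}}W_y.
\]
This set has $15+45=60$ vertices and contains $N(\{x\}\times A)$. It is a cut, because it separates $\{x\}\times A$ from $\{x'\}\times(W\setminus A)$.\footnote{In the terminology of~\cite{PettieY21}, the seven sets $U(x,A)$ are matching cuts of $N(W_x)$ in the side $W_x$. The blue edges supply the matchings.}

\begin{lemma}\label{lem:cliques}
Every clique of $G_\ell$ lies in some $U(x,A)$.
\end{lemma}

\begin{proof}
Let $Q$ be a clique. The blocks that it meets correspond to a clique of $\Gamma$, which is contained in a triangle $\{x,y,z\}$. The blue edges form a matching, so the triangle has at most one. Label it so that $\{x,y\}$ and $\{x,z\}$ are red.

The set $Q_x=\{w\in W\mid(x,w)\in Q\}$ is independent in $F$. Suppose it meets every part. Then it contains some $u_i$, hence neither $p_i$ nor $p'_i$, hence both $q_i$ and $q'_i$. But $\{q_i,q'_i\}$ is an edge of $F$. So $Q_x$ misses some part $A$, and
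\[
Q\subseteq\big(\{x\}\times(W\setminus A)\big)\cup W_y\cup W_z\subseteq U(x,A).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:60}
Every cut of $G_\ell$ has at least 60 vertices.
\end{lemma}

\begin{proof}
Let $U$ be a cut, and partition the other vertices into nonempty sets $X,Y$ with no edge between them. Call a block \emph{split} if it meets both $X$ and $Y$.

\begin{itemize}
\item[1\cir] No block is split. Let $P_X$ and $P_Y$ be the sets of vertices of $\Gamma$ whose blocks meet $X$ and $Y$, respectively. They are nonempty and disjoint. By Theorem~\ref{thm:Menger}, $\Gamma$ has four internally vertex disjoint paths from a vertex of $P_X$ to a vertex of $P_Y$. Each path contains a vertex $z\notin P_X\cup P_Y$, or an edge $\{x,y\}$ with $x\in P_X$ and $y\in P_Y$.

In the first case $W_z\subseteq U$. In the second, $\{x,y\}$ must be blue. Since $W_x\subseteq X\cup U$ and $W_y\subseteq Y\cup U$, each of the 15 disjoint edges $\{(x,w),(y,w)\}$ has an endpoint in $U$. Thus each path accounts for 15 vertices of $U$. Distinct blue edges are vertex disjoint, so no block is used twice, and $\abs U\ge60$.

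\item[2\cir] Some block $W_x$ is split. If $y$ is a red neighbor of $x$, every vertex of $W_y$ is adjacent to both $X$ and $Y$. This accounts for 45 vertices of $U$.

Let $X_x=\{w\mid(x,w)\in X\}$ and $Y_x=\{w\mid(x,w)\in Y\}$, and let $t=\abs{X_x}+\abs{Y_x}$. In $F$, every vertex of $X_x$ is adjacent to every vertex of $Y_x$. Hence either $t=2$, or $t=3$ and the two sets are $\{u_i\}$ and $\{p_i,p'_i\}$ in some order. The block $W_x$ contains $15-t$ vertices of $U$, so it remains to find $t$ more in $W_{x'}$.
\begin{itemize}
\item[2.1\cir] If $W_{x'}$ is split, then by the same argument it contains at least 12 vertices of $U$.
\item[2.2\cir] Otherwise, by symmetry, we may assume $W_{x'}\cap Y=\emptyset$. Let $Z$ be the union of the parts that meet $Y_x$. Every vertex of $\{x'\}\times Z$ has a neighbor in $Y$, so it is not in $X$ and must be in $U$. We always have $\abs Z\ge2$. When $t=3$, $Y_x$ is $\{u_i\}$ or $\{p_i,p'_i\}$, and $\abs Z$ is 3 or 4. In all cases $\abs Z\ge t$.
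\end{itemize}
\end{itemize}
In both 1\cir\ and 2\cir\ we conclude that $\abs U\ge60$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
By Lemma~\ref{lem:60}, $G_\ell$ has connectivity 60 and the sets $U(x,A)$ are minimum cuts. By Lemma~\ref{lem:cliques} it is clique-critical. For $\kappa>60$, add a set $K$ of $\kappa-60$ vertices, each adjacent to every other vertex. The cuts of the new graph are exactly the sets $U\cup K$ where $U$ is a cut of $G_\ell$. Its connectivity is therefore $\kappa$, and each of its cliques lies in some $U(x,A)\cup K$.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

Pettie and Yin~\cite{PettieY21} used small sides to describe, with a linear number of cuts, which pairs are separated by minimum cuts. We have shown that small sides give an equally short description of the cliques contained in minimum cuts. This proves Kriesell's conjecture in a sharp form, while Mader's conjecture turns out to be false. Two quantitative questions remain.
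\begin{description}
\item[The second term.] Does $(\kappa^2-f(\kappa))/\kappa^{3/2}$ converge, and to what? Our bounds are also far from determining $f(\kappa)$ for small values such as $\kappa=5$.
\item[The least connectivity.] What is the smallest $\kappa$ for which a clique-critical graph exists? Theorem~\ref{thm:clique} shows that it is at most 60, and we have no reason to think that this is optimal.
\end{description}

\end{document}
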